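# Frobenius classes of del Pezzo surfaces from points on a cubic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loughran and Trepalin completed the list of conjugacy classes of $W(E_6)$ and $W(E_7)$ that occur as the Frobenius of a del Pezzo surface of degree 3 or 2 over $\mathbb F_q$. We give a short proof of the whole classification, in every characteristic, without using the earlier partial classifications or a computer. One criterion reduces existence to choosing at most nine elements of an abelian group so that certain sums are nonzero.

## 1. Introduction

Let $k=\mathbb F_q$ and $r\in\{6,7\}$. Frobenius acts on the geometric Picard group of a del Pezzo surface of degree $9-r$ over $k$ through a conjugacy class of $W(E_r)$. We say that this class *occurs*.

We use Carter's names for the classes, and the following facts from his tables ([Ca, Tables 9, 10]; see also [T1, Appendix]).

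- The 25 classes of $W(E_6)$ are determined by their characteristic polynomials.
- The 60 classes of $W(E_7)$ form 30 pairs $\{w,-w\}$. These are represented by the 25 classes of $W(E_6)$ and by $2A_3$, $A_3+A_2$, $A_4+A_2$, $A_6$, $A_7$.

If two classes of $W(E_7)$ share a name, we mean the one that meets $W(E_6)$.

**Theorem** ([LT, Theorems 1.1 and 1.2]). *The classes in the table occur exactly as indicated. Every other class of $W(E_6)$ or $W(E_7)$ occurs for every $q$.*

| $w$ | label in [SD1] | $w$ occurs in degree 3 iff | labels of $w,-w$ in [T1] | $\pm w$ occurs in degree 2 iff |
|---|---|---|---|---|
| $\varnothing$ | $C_1$ | $q\ne2,3,5$ | 1, 49 | $q\ge9$ |
| $4A_1$ | $C_3$ | $q\ge4$ | 10, 5 | $q\ge7$ |
| $2A_1$ | $C_2$ | $q\ge4$ | 3, 18 | $q\ge5$ |
| $A_1$ | $C_{16}$ | always | 2, 31 | $q\ge5$ |
| $D_4(a_1)$ | $C_4$ | $q\ge3$ | 17, 50 | $q\ge3$ |
| $A_3+A_1$ | $C_5$ | $q\ge3$ | 14, 21 | $q\ge3$ |
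| $2A_2$ | $C_9$ | $q\ge3$ | 12, 55 | $q\ge3$ |
| $A_5+A_1$ | $C_{10}$ | $q\ge3$ | 38, 25 | $q\ge3$ |
| $3A_1$ | $C_{17}$ | always | 6, 9 | $q\ge3$ |
| $A_2$ | $C_6$ | always | 4, 53 | $q\ge3$ |
| $A_2+A_1$ | $C_{21}$ | always | 7, 40 | $q\ge3$ |
| $A_3$ | $C_{18}$ | always | 8, 33 | $q\ge3$ |
| $A_3+2A_1$ | $C_{19}$ | always | 22, 13 | $q\ge3$ |
| $3A_2$ | $C_{11}$ | always | 32, 60 | $q\ge3$ |
| $2A_3$ | – | – | 35, 28 | $q\ge3$ |

**Previous proofs.** Trepalin [T2] settled most classes by a case analysis using blow-ups, conic bundles and twists. That analysis builds on [SD2, Ry, RT, T1, BFL], which involve Sarkisov links, Honda–Tate theory and some computer calculations.

Loughran and Trepalin [LT] supplied the missing cases. They obtained $C_{14}$, and hence 47 and 56, from a pencil of cubic surfaces through nine conjugate lines. They obtained 28 and 35 over $\mathbb F_3$ from an explicit equation.

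Later, Das [Da] rederived the degree 3 statement from the equivariant cohomology of the moduli space, computed by Bergvall and Gounelas [BG]. Bergvall [Be] gave a similar derivation in degree 2, for odd $q$ only.

**What is new.** Only the proof is new. A single criterion (§2) treats minimal and non-minimal surfaces alike, and the surfaces it produces are automatically smooth. Each of the two constructions of [LT] becomes a short computation in an abelian group (§3). A reader who grants [T2], as [LT] does, can stop there. Sections 4–6 prove all the other cases, so that none of the papers above is needed.

**Credit for ideas.** Describing a rational surface by restricting line bundles to an anticanonical curve is classical; see [Lo]. McMullen [Mc] used it to realise Weyl group elements by automorphisms, and our criterion is the semilinear analogue. Normal bases on a cuspidal cubic appear in [BFL] for blow-ups of the plane. The Geiser twist is from [BFL, T1], and the conic bundle obstruction is from [Ry, T1]. The point counts in §6 are of the kind used in [BFL, RT, T2].

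## 2. The criterion

We use these standard facts ([Ma, Ch. IV], [De]). A *line* means a $(-1)$-curve.

**(S1)** Over $\bar k$, the del Pezzo surfaces of degree $9-r$ are the blow-ups of $\mathbb P^2$ in $r$ distinct points, no three collinear and no six on a conic. The Picard lattice $\Lambda$ has the usual basis $\ell,e_1,\dots,e_r$. Up to the sign of the form, $Q=K^\perp$ is the root lattice $E_r$. Its Weyl group $W$ is the group of isometries of $\Lambda$ fixing $K$, and every isometry of $Q$ lies in $\pm W$. For $w\in W$, the $we_i$ are the classes of disjoint lines. Contracting them gives a plane with line class $w\ell$.

**(S2)** A class of $W(E_6)$ occurs in degree 2 if and only if it occurs on a cubic surface having a rational point on no line. (Blow up the point, or contract $e_7$.)

**(S3)** A surface of class $w$ has $q^2+(1+\operatorname{tr}w|_Q)q+1$ rational points.

**Descent.** Let $X$ be such a surface over $\bar k$. A $\bar k$-automorphism acting trivially on $\Lambda$ is trivial, because it descends to $\mathbb P^2$ and fixes the $r$ points.

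Let $\Phi$ be an automorphism of $X$ that is semilinear for the Frobenius of $\bar k/k$. A sufficiently divisible power of $\Phi$ equals the Frobenius of a model of $X$ over a finite field, since both act trivially on $\Lambda$. By Galois descent, $\Phi$ is therefore the Frobenius of a model over $k$.

In particular, we may compose Frobenius with any $\bar k$-automorphism. The Geiser involution acts as $-1$ on $Q$, so in degree 2 the class $w$ occurs if and only if $-w$ does.

Now let $\Gamma$ be a Weierstrass cubic over $k$, possibly singular. Let $G$ be its group of smooth $\bar k$-points, written additively, and let $F$ be the Frobenius on $G$. Call a homomorphism defined on $Q$ *regular* if it vanishes on no root.

**Proposition.** *Let $\sigma$ be an isometry of $Q$, and let $\chi:Q\to G$ be regular with $\chi\sigma=F\chi$. If $w=\pm\sigma$ lies in $W$, then $w$ occurs in degree $9-r$. If $r=6$ and $\Gamma$ is singular, then $w$ also occurs in degree 2.*

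*Proof.* Put $\varphi=\pm F$, with the same sign, so that $\chi w=\varphi\chi$. Inversion is an automorphism of $\Gamma$, so $\varphi$ comes from a Frobenius-semilinear automorphism of $\bar\Gamma=\Gamma_{\bar k}$.

The endomorphism $\varphi-1$ of $G$ is nonconstant, hence surjective. Choose $p$ with $(\varphi-1)p=\chi(we_1-e_1)$, and extend $\chi$ to $\Lambda=Q\oplus\mathbb Ze_1$ by $\chi(e_1)=p$. Then the map
$$\psi:\Lambda\to\operatorname{Pic}\bar\Gamma=\mathbb Z\oplus G,\qquad \psi(x)=(-K\cdot x,\ \chi(x)),$$
satisfies $\psi w=\varphi\psi$.

Embed $\bar\Gamma$ in a plane by the degree 3 class $\psi(\ell)$, and blow up the points $p_i=\chi(e_i)$. The map $\chi$ is nonzero on the roots
$$e_i-e_j,\qquad \ell-e_h-e_i-e_j,\qquad 2\ell-e_{i_1}-\dots-e_{i_6}.$$
So the points are distinct, no three are collinear, and no six lie on a conic. We obtain a del Pezzo surface $X$ containing $\bar\Gamma$ as an anticanonical curve, and $\psi$ is the restriction map.

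Contracting the lines $we_i$ presents $X$ as the blow-up of a second plane. There $\bar\Gamma$ is embedded by $\psi(w\ell)=\varphi\psi(\ell)$, and the centres are $\chi(we_i)=\varphi(p_i)$. Hence $\varphi$ extends to a semilinear isomorphism from the first plane to the second that matches the centres. This lifts to a semilinear automorphism of $X$ acting on $\Lambda$ as $w$. Descent gives the required surface.

A singular point of $\bar\Gamma$ is unique, hence rational on this model. It lies on no line, because a line has intersection number 1 with $\bar\Gamma$. Now apply (S2). ∎

**Three groups.** Cuspidal, split nodal and non-split nodal cubics give, respectively,
$$G_a=(\bar k,+)\ \text{ with }Fx=x^q,\qquad G_\pm=\bar k^\times\ \text{ with }F=\text{multiplication by }\pm q .$$
On $G_\pm$, multiplication by an integer $N$ prime to $q$ is surjective, with cyclic kernel of order $|N|$.

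**Three configurations.** Each of the following configurations in $G$ defines a regular $\chi$.

- **(P)** *There are $r$ distinct points $x_i$, no three and no six with sum zero.* Put $\chi(\ell)=0$ and $\chi(e_i)=x_i$.
- **(O)** *There are eight distinct points with sum zero, no four with sum zero.* Here we use $E_7=\{n\in\mathbb Z^8: 4\mid\sum n_i\}/\mathbb Z(1,\dots,1)$. The roots are the differences of two basis vectors and the sums of four distinct ones.
- **(N)** *There are three triples $A,B,C$, each of three distinct points, with total sum zero and $0\notin A+B+C$.* Different triples may overlap. Here we split nine coordinates into three blocks of three and use $E_6=\{n\in\mathbb Z^9:\text{the block sums are equal}\}/\mathbb Z(1,\dots,1)$. The roots are the 18 differences within a block and the 54 vectors $\pm(a+b+c)$, with one basis vector from each block.

In (O) and (N), $\chi$ sends the basis vectors to the points. Projecting each block to its sum-zero hyperplane gives the usual models $E_7\supset A_7$ and $E_6\supset3A_2$.

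Suppose $F$ acts on the points through a permutation $\sigma$ of their labels, which in (N) maps blocks to blocks. Then $\chi\sigma=F\chi$. In (P) and (O), cycle type $(n_1,n_2,\dots)$ gives the class $A_{n_1-1}+A_{n_2-1}+\cdots$, with terms $A_0$ omitted.

**Free elements.** Call $t\in\mathbb F_{q^n}$ *free* if every $k$-linear relation among $t,Ft,\dots,F^{n-1}t$ has all its coefficients equal. For $n\ge3$ these conjugates are then distinct, and no nonempty proper subset of them has sum zero.

Free elements exist with any given trace $s\in k$. Let $\theta$ generate a normal basis. Take a scalar multiple of $\theta$ if $s\neq0$, and $F\theta-\theta$ if $s=0$.

## 3. The cases settled by Loughran and Trepalin

**The class $E_6(a_1)$, that is, $C_{14}$, 47 and 56, for all $q$.** Take a free $t\in\mathbb F_{q^9}$ of trace zero. Sort its conjugates $F^it$ into three triples according to $i\bmod3$. They have total sum zero and no three have sum zero, so they form a configuration (N) in $G_a$. The isometry $\sigma$ has odd order 9, so it lies in $W(E_6)$. The only class of order 9 is $E_6(a_1)$.

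**The class $2A_3$, that is, 35 and 28, for $q\ge3$.** Take $G=G_a$ for odd $q$ and $G=G_+$ for even $q$. This group has no 2-torsion, so the kernels of $F-1$, $F+1$ and $F^2+1$ form a direct sum. Their orders are at least 3, 3 and 9.

Choose nonzero $e$ and $\varepsilon$ in the first two kernels, and nonzero $u,v$ in different $F$-orbits of the third. The eight points
$$x_i=e+(-1)^i\varepsilon+F^iu,\qquad y_i=-e+F^iv\qquad(i\bmod4)$$
are distinct, have sum zero, and have cycle type $(4,4)$.

Suppose four of them have sum zero. The first component shows that two are $x$'s and two are $y$'s. The second shows that the two $x$'s are consecutive. The third then says that $(1+F)F^iu$ equals $0$ or $-(1+F)F^jv$. As $1+F$ is injective on the third kernel, either $u=0$ or $F^iu=F^{j+2}v$. Both are false, so we have a configuration (O).

## 4. Existence for the other 28 pairs

In this section $\Gamma$ is always singular. Thus each class is obtained in degree 2, and by (S2) also in degree 3 if it belongs to $W(E_6)$. A construction works for all $q$ unless a bound is given.

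### 4.1. Normal bases

We use (P) in $G_a$ with the following cycle types.

- For $r=6$: $(6)$ and $(5,1)$, giving $A_5$ and $A_4$.
- For $r=6$ and $q\ge3$: $(4,1,1)$ and $(4,2)$, giving $A_3$ and $A_3+A_1$.
- For $r=7$: $(7)$, $(5,2)$ and $(4,3)$, giving $A_6$, $A_4+A_1$ and $A_3+A_2$.

For a cycle of length $n>1$ take a normal basis of $\mathbb F_{q^n}$. As fixed points take $0$, or $0$ and $1$. When $r=6$ we make the total sum nonzero. This is automatic for $(6)$ and $(5,1)$, and otherwise we achieve it by scaling the quartic basis.

If the cycle lengths are pairwise coprime, a subset with sum zero is a union of cycles. Indeed, the sum of its part in an $n$-cycle lies both in $\mathbb F_{q^n}$ and in a field of degree prime to $n$. So that sum lies in $k$, and the part is $F$-stable. The only unions of size three or six are the 3-cycle in $(4,3)$ and the whole set when $r=6$. These have nonzero sum.

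For $(4,2)$, the part in the 4-cycle is likewise $F^2$-stable. A triple with sum zero and its image under $F$ would therefore partition the six points, making the total sum zero.

The same reasoning gives two configurations (O). For $A_4+A_2$, take normal bases of $\mathbb F_{q^5}$ and $\mathbb F_{q^3}$ with traces $1$ and $-1$. For $A_7$, take the conjugates of a free element of $\mathbb F_{q^8}$ of trace zero.

### 4.2. Three triples

In (N), say that $\sigma$ has *type $(l,m,n)$* if it preserves the blocks and has orders $l,m,n$ on them. Its class is then $A_{l-1}+A_{m-1}+A_{n-1}$.

Say that $\sigma$ has *type $[m,n]$* if it exchanges the first two blocks, $\sigma^2$ has order $m$ on the first, and $\sigma$ has order $n$ on the third. Such a labelling is available whenever $FA=B$, $FB=A$ and $FC=C$.

Type $[1,1]$ is the diagram automorphism of $E_6$, so for every type $[m,n]$ it is $-\sigma$ that lies in $W$. Its characteristic polynomial is $P_m(x^2)P_n(-x)$, where $P_1=(x-1)^2$, $P_2=x^2-1$ and $P_3=x^2+x+1$. This identifies the classes:

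| type | $[1,1]$ | $[2,1]$ | $[3,1]$ | $[1,3]$ | $[2,3]$ | $[3,3]$ |
|---|---|---|---|---|---|---|
| $-\sigma$ | $4A_1$ | $A_3+2A_1$ | $A_5+A_1$ | $D_4$ | $D_5(a_1)$ | $E_6(a_2)$ |

**(a) $A_2+2A_1$, $D_4$, $D_5(a_1)$; and $A_2$, $A_2+A_1$ for $q\ge3$.** The types are $(2,2,3)$, $[1,3]$, $[2,3]$, $(1,1,3)$ and $(1,2,3)$. In $G_a$, choose any $A,B\subset\mathbb F_{q^4}$ on which $F$ acts as required. Only a pointwise fixed triple needs $q\ge3$. Let $C$ be the orbit of a free element of $\mathbb F_{q^3}$ whose trace makes the total sum zero. Then $0\notin A+B+C$, since $C$ is disjoint from $\mathbb F_{q^4}$.

**(b) $2A_2+A_1$; and $2A_2$, $A_5+A_1$ for $q\ge3$.** The types are $(3,3,2)$, $(3,3,1)$ and $[3,1]$. In $G_a$, let $A=B$ be the orbit of a free $t\in\mathbb F_{q^3}$ of trace zero. An element of $A+B$ is $2F^it$ or $-F^it$. It lies outside $\mathbb F_{q^2}$, unless $q$ is even and it is zero.

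So we need only a triple $C\subset\mathbb F_{q^2}$ with sum zero, avoiding $0$ if $q$ is even. For the first type take $\{\theta,F\theta,-\theta-F\theta\}$, where $\theta,F\theta$ is a normal basis of $\mathbb F_{q^2}$. For the others take $\{0,1,-1\}$ if $q$ is odd, and $\{1,x,1+x\}$ with $x\in k\setminus\mathbb F_2$ if $q$ is even.

**(c) $3A_2$ for $q\ge3$, of type $(3,3,3)$.** In $G_+$, the group $H=\ker(F^2+F+1)$ is cyclic of order at least 13. At most three of its elements are fixed. The others form orbits of length three with sum zero. Let $A=B$ be one such orbit. The set $-(A+B)$ is $F$-stable and has at most six elements, so some such orbit $C$ avoids it.

**(d) $E_6(a_2)$, of type $[3,3]$.** In $G_+$, take $t$ of order $q^3+1$, and put $A=\{t,F^2t,F^4t\}$ and $B=FA$. Let $C$ be the orbit of an element of order $q^2+q+1$. The total sum is zero, and $(1+F^3)(a+b+c)=2c\ne0$.

**(e) $A_3+2A_1$ for $q\ge3$, of type $[2,1]$.** In $G_-$, let $C$ consist of three nonzero fixed points, with sum $s$. The equation $(1+F+F^2+F^3)t=-s$ has $(q-1)(q^2+1)>q^2-1$ solutions, all fixed by $F^4$. Choose one with $F^2t\neq t$, and put $A=\{0,t,F^2t\}$ and $B=FA$. An element of $A+B$ is $0$, $F^it$ or $(1+F)F^it$. The last two are not fixed by $F$, so none lies in $-C$.

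**(f) $3A_1$ for $q\ge3$, of type $(2,2,2)$.** With $G,e,\varepsilon$ as for $2A_3$ in §3, take $A=B=\{0,\pm\varepsilon\}$ and $C=\{-2e,\ e\pm\varepsilon\}$. Then $(1+F)(a+b+c)$ is $-4e$ or $2e$, and both are nonzero.

**(g) $\varnothing$, $A_1$, $2A_1$, $4A_1$.** Let $e\in G$ be a fixed point of order $n$, and write $j$ for $je$. Let $\langle j\rangle$ denote a pair $z\ne Fz$ with $z+Fz=j$.

| class | type | $A$ | $B$ | $C$ | valid for |
|---|---|---|---|---|---|
| $\varnothing$ | $(1,1,1)$ | $0,1,2$ | $0,1,2$ | $1,2,-9$ | $n\ge12$ |
| $A_1$ | $(1,1,2)$ | $0,1,2$ | $0,1,2$ | $1,\langle-7\rangle$ | $n\ge6$ |
| $2A_1$ | $(1,2,2)$ | $0,1,2$ | $0,\langle0\rangle$ | $2,\langle-5\rangle$ | $n\ge6$ |
| $4A_1$ | $[1,1]$ | $0,\langle0\rangle$ | $FA$ | $1,2,-3$ | $n\ge7$ |

In each row the triples have distinct entries and the total sum is zero. In the first three rows, a sum $a+b+c$ of three fixed points is a nonzero integer of absolute value less than $n$. A sum with exactly one non-fixed term is not fixed, so it is nonzero. The map $1+F$ sends the remaining sums of the third row to $-5$, $-3$ or $-1$. It sends all sums of the fourth row to $2$, $4$ or $-6$. So each row is a configuration (N).

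In $G_-$ we can take $n=q+1$. Every $\langle j\rangle$ exists for $q\ge5$, because $(1+F)z=j$ has $q-1$ solutions and at most two are fixed. This gives the four classes for $q\ge11$, $5$, $5$ and $7$ respectively.

For $\varnothing$ and $q=9$, use $G_a$ with $A=B=\mathbb F_3$ and $C$ another coset of $\mathbb F_3$ in $\mathbb F_9$.

### 4.3. The classes $D_5$, $E_6$, and $D_4(a_1)$ for $q\geq3$

Let $w\in W(E_6)$ be one of these, of order $d=8$, $12$ or $4$. Let $\theta$ generate a normal basis of $\mathbb F_{q^d}$. For $\lambda\in\operatorname{Hom}(Q,k)$, put
$$\chi(x)=\sum_{i\bmod d}\lambda(w^{-i}x)\,F^i\theta\in G_a .$$
Then $\chi w=F\chi$, and $\chi$ is regular unless $\lambda$ vanishes on a whole $\langle w,-1\rangle$-orbit of roots.

By its eigenvalues, $w^{d/2}$ has class $4A_1$. It is therefore minus an exchange of type $[1,1]$, so it fixes no root and negates exactly 24. For $d=12$, the element $w^4$ has no eigenvalue 1. Thus $\langle w\rangle$ acts freely on the 72 roots, and $\langle w,-1\rangle$ has $24/d$ orbits of size $d$ and $24/d$ orbits of size $2d$.

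An orbit of size four contains two independent roots, and an orbit of size at least eight contains three. Two or three independent roots span a primitive sublattice. Indeed, their Gram determinant is at most 8 by Hadamard's inequality, whereas a proper finite-index sublattice of a positive even lattice of rank 2 or 3 has determinant at least $4\cdot3$ by Hermite's inequality.

So the proportion of bad $\lambda$ is at most $6q^{-3}<1$ for $d=8,12$. For $d=4$ and $q\ge3$ it is at most $6q^{-2}+6q^{-3}<1$.

This completes the proof of existence in degree 2.

## 5. The remaining cubic surfaces

We still need the cubic surfaces that the Theorem asserts below the degree 2 bounds.

**The Fermat cubic.** Its 27 lines are defined over any field containing a primitive cube root of unity. This gives $\varnothing$ for $q=7$.

Over $\mathbb F_4$ the form $\sum x_i^3$ is Hermitian, so $\mathrm{PU}_4(2)$ acts on the surface. This group has order $25920=|W(E_6)|/2$ and acts faithfully on $\Lambda$. Its image is therefore the unique subgroup of index two, $\{\det=1\}$. By descent, every class of determinant 1 occurs for $q=4$, including $\varnothing$, $2A_1$ and $4A_1$.

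Over $\mathbb F_2$ the surface has 7 points. Its Frobenius is thus an involution of trace 0 on $Q$, and has determinant $-1$. So every class of determinant $-1$ occurs for $q=2$, including $A_1$, $3A_1$, $A_2+A_1$, $A_3$ and $A_3+2A_1$.

**Two surfaces over $\mathbb F_2$** (compare [SD2]). The surface $f(x,y,z)+zt(z+t)=0$ is smooth whenever the binary cubic $f(x,y,0)$ is separable. At a singular point, $\partial_t$ gives $z=0$, then separability gives $x=y=0$, and then $\partial_z$ gives $t=0$.

The surface has $1+2N$ rational points, where $N$ is the number of zeros of $f$ in $\mathbb P^2(\mathbb F_2)$. For the norm form of $\mathbb F_8/\mathbb F_2$ we get one point, hence trace $-3$ and class $3A_2$. For $f=xy(x+y+z)$ we get 13 points, hence trace 3 and class $A_2$. Over $\mathbb F_8$ the latter surface has class $\varnothing$.

**Three elliptic curves.** It remains to obtain $A_1$ for $q=3,4$ and $4A_1$ for $q=5$. We use §4.2(g) with $\Gamma$ smooth.

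The curves $y^2=x^3+x^2+1$ over $\mathbb F_3$ and $y^2+xy=x^3+\omega x^2+\omega$ over $\mathbb F_4=\mathbb F_2(\omega)$ each have 6 points. A solution of $(1+F)z=-7$ is not fixed, since $-7$ is odd in $\mathbb Z/6$. This gives $A_1$.

The curve $y^2=x^3+2x+1$ over $\mathbb F_5$ has 7 points. So $\ker(1+F)$ has order $12-7=5$, and $\langle0\rangle$ exists. This gives $4A_1$.

## 6. Non-existence

We need a converse to the Proposition.

**Lemma.** *Let $\Gamma$ be a geometrically integral plane section, defined over $k$, of a cubic surface of class $w$. Then the restriction map $\chi:Q\to\operatorname{Pic}^0\bar\Gamma$ is regular, and $\chi w=F\chi$.*

*Proof.* Restriction commutes with Frobenius. Since $W$ is transitive on roots, each root is the difference of two disjoint lines. These meet $\bar\Gamma$ in distinct smooth points, which are not linearly equivalent. ∎

We also use that forms of $\mathbb P^1$ and $\mathbb P^2$ over a finite field are trivial.

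### 6.1. Conic bundles

The pencil $|\ell-e_1|$ has $r-1$ singular fibres. The subgroup $W(D_{r-1})$ fixes $\ell-e_1$ and acts on their components by even signed permutations. If Frobenius lies in this subgroup, it permutes the fibres as it permutes $r-1$ distinct points of $\mathbb P^1(\bar k)$.

For $r=6$, changing 0, 2 or 4 signs gives $\varnothing$, $2A_1$ or $4A_1$. These need five rational points on $\mathbb P^1$, so $q\ge4$. For $r=7$, the same elements need six, as does the change of all six signs, which is $-A_1$. So in degree 2 the classes $\varnothing$, $A_1$, $2A_1$, $4A_1$ need $q\ge5$.

Even signed permutations lying over a product of two disjoint transpositions realise the eigenvalues
$$(\pm i,\pm i,1,1),\qquad(\pm i,\pm1,-1,1),\qquad(\pm i,\pm i,-1,-1,1).$$
These are $D_4(a_1)$ and $A_3+A_1$ for $r=6$, and $2A_3$ for $r=7$. They need two closed points of degree 2 on $\mathbb P^1$, so $q\ge3$.

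### 6.2. The other exceptions in degree 3

**$\varnothing$ for $q=5$.** Contracting a line would give a split quartic del Pezzo surface with a rational point on no line. Such a surface has $25+30+1=56$ points. Its 16 lines meet in 40 pairs and form no triangle, so they already contain $16\cdot6-40=56$ points.

**$2A_2$ for $q=2$.** The surface would be the blow-up of two closed points of degree 3 in $\mathbb P^2$, neither lying on a rational line. There are $(73-7-7\cdot6)/3=8$ such closed points.

Fix one. Seven rational conics pass through it. They are all smooth, because the components of a singular one would be defined over $\mathbb F_4$, and one of them would contain all three conjugate points. Each conic contains exactly one further closed point of degree 3. By Bézout's theorem these seven points are distinct and lie on no rational line. So any two of the eight lie on a conic, contradicting (S1).

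**$A_5+A_1$ for $q=2$.** By (S3) the surface has three rational points. Let $\Gamma$ be a rational plane section through them. There is no rational line, as $w$ fixes no nonzero vector of $Q$. Three conjugate lines contain at most one rational point. So $\Gamma$ is geometrically integral. Having $q+1$ points, it is either cuspidal, or elliptic with $F^2=-2$.

Write $w=-\sigma$ with $\sigma$ of type $[3,1]$, and put $\varphi=-F$. The Lemma gives a regular $\chi$ with $\chi\sigma=\varphi\chi$. In the lattice model (N), take basis vectors $a,b$ exchanged by $\sigma^3$. Put $\beta_j=a+b+c_j$ and $z_j=\chi(\beta_j)$, where $c_1,c_2,c_3$ form the third block.

The differences of the $\beta_j$ are $\sigma$-fixed roots. So the $z_j$ are three distinct elements of one coset of $\ker(\varphi-1)$. This kernel has order 2 in the cuspidal case and order 3 in the elliptic case. Hence $\Gamma$ is elliptic, the $z_j$ fill the coset, and $z_1+z_2+z_3=3z_1$.

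In $Q$ we have
$$(1+\sigma+\sigma^2)\beta_1=3\beta_1-\beta_1-\beta_2-\beta_3 .$$
Applying $\chi$ gives $0=(1+\varphi+\varphi^2)z_1=(\varphi-1)z_1$. So the coset is the kernel itself, and some $z_j$ is zero. This contradicts regularity.

### 6.3. The other exceptions in degree 2

By (S2), every exception in degree 3 is also one in degree 2. After §6.1, the following cases remain.

**$\varnothing$ for $q=7,8$.** By (S2) there is a split cubic surface with a rational point on no line. The tangent section at that point is singular. It is geometrically integral, since every singular point of a non-integral plane cubic lies on a line component. The Lemma gives a regular homomorphism from $E_6$ to $(k,+)$ or to $\mathbb Z/(q\pm1)$. The target is thus $(\mathbb Z/2)^3$ or cyclic of order $n\le9$.

In the cyclic case, lift the homomorphism to $\lambda:E_6\to\mathbb Z$. Then $\lambda/n$ lies on no affine root hyperplane. Move it into the fundamental alcove by the affine Weyl group. Now $\lambda\ge1$ on the simple roots and $\lambda<n$ on the highest root. That root has height 11, so $n\ge12$, a contradiction.

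In the other case, the kernel on $E_6/2E_6$ has dimension at least 3. The quadratic form $x^2/2 \bmod 2$ on this space is nondegenerate of Witt index 2, and its 36 vectors of value 1 are the images of the roots [Bo, Ch. VI, §4, Exercise 2]. So the kernel contains a root, again a contradiction.

**$4A_1$ for $q=5$.** By (S3) the surface has 26 points. Represent $w$ as in §6.1, changing the signs of the fibres containing $e_2,\dots,e_5$. Then the lines
$$e_6,\qquad e_7,\qquad \ell-e_1-e_6,\qquad 2\ell-e_2-\dots-e_6$$
are rational, and no two have sum $-K$. Under the anticanonical double cover they map to four distinct lines of $\mathbb P^2$, which contain at least $4\cdot6-6=18$ rational points. The preimage of each of these lines consists of two rational lines meeting in at most two points. So the surface has at least $2\cdot18-8=28$ points, a contradiction.

**$3A_1$, $A_3$, $A_3+2A_1$, $A_2$, $3A_2$ for $q=2$.** Over $\mathbb F_4$ the first three become $\varnothing$ or $2A_1$. Over $\mathbb F_8$ the last two become $\varnothing$. All of these have been excluded.

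**$A_2+A_1$ for $q=2$.** The surface would be the blow-up of closed points of degrees $3,2,1,1$ in $\mathbb P^2$. The smooth conic through the first two contains three of the seven rational points. The line through the second contains three others. Only one rational point is left, and two are needed.

This proves the Theorem. ∎
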